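\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Clos}{Clos}
\DeclareMathOperator{\Conv}{Conv}

\begin{document}
\raggedbottom
\title{Compressions of the shift on the bidisk and companion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

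\begin{abstract}
Bickel and Gorkin proved that the compressed shift $S^1_\Theta$ of a rational inner function $\Theta$ of degree $(m,n)$ on the bidisk is unitarily equivalent to an $m\times m$ Toeplitz operator with a rational, continuous symbol. We give a short, self-contained proof. Clearing the denominator of $\Theta$ turns the adjoint of $S^1_\Theta$ into multiplication by a companion matrix, and two linear dependence arguments show that the resulting change of basis is invertible. Agler kernels and boundary slices are not needed. We then use the formula for the symbol to recover their results on the numerical range, its radius, and its boundary.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{One-variable setting}\label{sub:one}
Let $p$ be a polynomial of degree at most $m$ with no zeros in $\overline{\D}$, and set $\tilde p(z)=z^m\overline{p(1/\bar z)}$. Then $B=\tilde p/p$ is a Blaschke product of degree $m$, and its model space is
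\begin{equation}\label{eqn:onevar}
\cK_B:=H^2(\D)\ominus BH^2(\D)=\{q/p: q \text{ a polynomial},\ \deg q<m\};
\end{equation}
see \cite{GMR}. The compression $S_B$ of multiplication by $z$ to $\cK_B$ has the backward shift as its adjoint. In the basis $\{z^k/p\}_{k=0}^{m-1}$, the backward shift is a companion matrix $C$ built from the coefficients of $p$. Hence the matrix of $S_B^*$ in an orthonormal basis $\{q_i/p\}$ is $Q^{-1}CQ$, where the columns of $Q$ list the coefficients of the $q_i$.

For an operator $T$, we write $\cW(T)=\{\langle Th,h\rangle:\|h\|=1\}$ for the \emph{numerical range} and $w(T)=\sup\{|\lambda|:\lambda\in\cW(T)\}$ for the \emph{numerical radius}. The sets $\cW(S_B)$ are well understood through the work of Gau and Wu \cite{GW} and Mirman \cite{M}. Bickel and Gorkin \cite{BG} developed a two-variable version of this theory. Our purpose is to show that their main theorem is again the change of basis $Q^{-1}CQ$, now with entries that depend rationally on the second variable.

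\subsection{Two-variable setting}
Let $\Theta$ be a rational inner function on $\D^2$ of degree $(m,n)$. Thus, when $\Theta$ is in lowest terms, $m$ and $n$ are the largest powers of $z_1$ and $z_2$ that occur in its numerator or denominator. As in \cite{BG}, we take $\Theta$ in its standard form \cite[Theorem 5.2.5]{R}:
\[
\Theta=\frac{\tilde p}{p},\qquad \tilde p(z)=z_1^mz_2^n\,\overline{p(1/\bar z_1,1/\bar z_2)},
\]
where $p$ has no zeros in $\D^2$ and has no factor in common with $\tilde p$. Write $H^2=H^2(\D^2)$, and fix any orthogonal decomposition
\begin{equation}\label{eqn:sub}
\cK_\Theta:=H^2\ominus\Theta H^2=\cS_1\oplus\cS_2,\qquad z_1\cS_1\subseteq\cS_1,\quad z_2\cS_2\subseteq \cS_2,
\end{equation}
into closed subspaces. Such decompositions exist \cite{BSV,B}, and in general they are not unique. The operator of interest is
\[
S^1_\Theta:=P_{\cS_2}M_{z_1}|_{\cS_2}.
\]
Let $H^2_2$ be the Hardy space of the disk in the variable $z_2$. For a bounded $m\times m$ matrix function $G$ on $\T$, the Toeplitz operator $T_G$ multiplies a vector in $(H^2_2)^m$ by $G$ and projects the result back onto $(H^2_2)^m$.

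\subsection{Outline and Main Results}
The main theorem of \cite{BG} is Theorem 3.2 there. We prove it in the following form, which includes the facts needed to define the unitary operator.

\medskip\noindent
{\bf Theorem~\ref{thm:unitary}.} {\it Let $\Theta=\tilde p/p$ be rational inner of degree $(m,n)$, and fix a decomposition \eqref{eqn:sub}. Then $\cS_2\ominus z_2\cS_2$ has dimension $m$, and each of its orthonormal bases has the form $\{q_i/p\}_{i=1}^m$ for polynomials $q_i$ of degree at most $(m-1,n)$. The map $\cU\vec f=\sum_i (q_i/p)f_i$ is unitary from $(H^2_2)^m$ onto $\cS_2$, and
\[
S^1_\Theta=\cU\,T_{M_\Theta}\,\cU^*,\qquad M_\Theta=(Q^{-1}CQ)^*,
\]
with $Q$ and $C$ as in \eqref{eqn:Q} and \eqref{eqn:C}. The entries of $M_\Theta$ are rational in $\bar z_2$ and continuous on $\overline{\D}$.}
\medskip

The original proof passes from \eqref{eqn:sub} to a pair of Agler kernels. It imports a finite-dimensionality theorem for their Hilbert spaces \cite{K11}, an invariance theorem \cite{B}, and facts about the zeros of $p$ on the boundary of the bidisk. Its central step \cite[Theorem 2.2]{BG}, which follows \cite{BK}, shows that restriction to $z_2=\tau$ maps $\cS_2\ominus z_2\cS_2$ unitarily onto a one-variable model space for all but finitely many $\tau\in\T$. This is how the dimension $m$ and the invertibility of $Q$ are obtained. We know of no other proof; the recent paper of Bickel, Quertermous, and Trachana \cite[Section 2]{BQT} follows the same route.

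We replace the central step with two observations about linear dependence. The dimension is at most $m$, since otherwise $\cU$ would annihilate a vector of polynomials. It is at least $m$, since $\cS_2$ contains the first $m$ backward shifts of $\Theta$, and a relation among these would lower the degree of $\Theta$. The remaining inputs follow in a few lines from \eqref{eqn:sub}. The only operator theory used is the Wold decomposition.

Several ingredients have earlier sources. The first two assertions of Lemma~\ref{lem:inv} are special cases of \cite[Propositions 3.4 and 3.5]{B}. The degree bounds in Lemma~\ref{lem:deg} are known \cite{BSV,K11}, and obtaining them from Fourier coefficients is in the spirit of \cite[Section 4]{B}. The matrix $Q$ occurs in \cite{BG}. Our lower bound is the argument of Kronecker's theorem on finite-rank Hankel matrices \cite[Chapter 1]{P}, carried out over the field $\C(z_2)$. Companion matrices as backward shifts are classical in systems theory \cite{F}, and treating $z_2$ as a parameter is also the basis of Kummert's construction of realizations; see \cite{K19}. Our contribution is to combine these ideas so that slices and kernels drop out.

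Section~\ref{sec:model} and the first proof in Section~\ref{sec:structure} contain the entire argument for Theorem~\ref{thm:unitary}. The rest of the paper deduces other results of \cite{BG} from it. Section~\ref{sec:structure} treats the numerical range, the slices, and the numerical radius. Section~\ref{sec:boundary} obtains the boundary formula from supporting lines, in place of the theory of envelopes.

\section{Model Spaces \& Coefficient Matrices}\label{sec:model}

Set $\cE:=\cS_2\ominus z_2\cS_2$, and let $X_j:=M_{z_j}^*$ be the backward shifts on $H^2$; for instance, $X_1f=(f-f(0,z_2))/z_1$. Orthogonal complements are taken in $H^2=\cS_1\oplus\cS_2\oplus\Theta H^2$.

\begin{lemma}\label{lem:inv}
We have $X_1\cS_2\subseteq\cS_2$, $\ X_1\Theta\in\cS_2$, and $X_2\cE\subseteq\cS_1$.
\end{lemma}

\begin{proof}
The space $z_1\cS_2^\perp$ lies in $\cS_1\oplus z_1\Theta H^2$, so it is orthogonal to both $\cS_2$ and $\Theta$. The space $z_2\cS_1^\perp=z_2\cS_2\oplus z_2\Theta H^2$ is orthogonal to $\cE$. Now take adjoints.
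\end{proof}

\begin{lemma}\label{lem:deg}
If $f\in\cS_2$, then $pf$ has degree less than $m$ in $z_1$. If $f\in\cE$, then $pf$ is a polynomial of degree at most $(m-1,n)$.
\end{lemma}

\begin{proof}
On $\T^2$ we have $z_1^mz_2^n\bar p=\tilde p=\Theta p$. So for $f\in\cS_2$ and $j,k\ge0$,
\[
\big\langle pf,\,z_1^{m+j}z_2^k\big\rangle=\big\langle z_2^nf,\,\Theta p\,z_1^jz_2^k\big\rangle=0,
\]
because $z_2^nf\in\cS_2$. This is the first assertion. By symmetry, $pg$ has degree less than $n$ in $z_2$ for every $g\in\cS_1$. If $f\in\cE$, then $X_2f\in\cS_1$, and so $pf=p\,f(z_1,0)+z_2\,pX_2f$ has degree at most $n$ in $z_2$.
\end{proof}

If $m=0$, then $\cS_2=\{0\}$ and there is nothing to prove, so we assume $m\ge1$ from now on. By Lemma~\ref{lem:deg}, $d:=\dim\cE$ is finite. Choose any orthonormal basis $e_i=q_i/p$, $1\le i\le d$, of $\cE$. Multiplication by $z_2$ is an isometry on $\cS_2$ with $\bigcap_kz_2^k\cS_2=\{0\}$. By the Wold decomposition, the functions $z_2^ke_i$ with $k\geq 0$ form an orthonormal basis of $\cS_2$. In other words,
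\[
\cU:(H^2_2)^d\to\cS_2,\qquad \cU\vec f=e_1f_1+\dots+e_df_d,
\]
is unitary.

Lemma~\ref{lem:deg} provides a second set of coordinates on $\cS_2$. For $f\in\cS_2$, write $pf=\sum_{k=0}^{m-1}\varphi_k(z_2)z_1^k$, and let $[f]$ be the column $(\varphi_0,\dots,\varphi_{m-1})^T$. The two sets of coordinates are related by an $m\times d$ matrix of polynomials in $z_2$:
\begin{equation}\label{eqn:Q}
[\,\cU\vec f\,]=Q\vec f,\qquad Q:=\big(\,[e_1]\ \cdots\ [e_d]\,\big).
\end{equation}
The backward shift is easy to compute in the new coordinates. Write $p=\sum_{k=0}^mp_k(z_2)z_1^k$, and note that $p_0=p(0,\cdot)$ has no zeros in $\D$. Since $f(0,z_2)=\varphi_0/p_0$, we have $pX_1f=(pf-p\,\varphi_0/p_0)/z_1$. Comparing coefficients gives
\begin{equation}\label{eqn:C}
[X_1f]=C\,[f],\qquad
C:=\begin{bmatrix}
-p_1/p_0&1&&\\
\vdots&&\ddots&\\
-p_{m-1}/p_0&&&1\\
-p_m/p_0&0&\cdots&0
\end{bmatrix}.
\end{equation}
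It remains to see that we can pass back from $[f]$ to $\vec f$.

\begin{proposition}\label{prop:Q}
We have $d=m$ and $\det Q\not\equiv0$.
\end{proposition}

\begin{proof}
Let $\F=\C(z_2)$ be the field of rational functions of $z_2$. If $d>m$, then the columns of $Q$ are dependent over $\F$. Clearing denominators gives a nonzero polynomial vector $\vec f$ with $Q\vec f=0$. Then $\cU\vec f=0$ by \eqref{eqn:Q}, which is impossible. Thus $d\le m$.

By Lemma~\ref{lem:inv}, every $X_1^k\Theta$ with $k\ge1$ lies in $\cS_2$, so we may form the square matrix
\[
R:=\big(\,[X_1\Theta]\ \cdots\ [X_1^m\Theta]\,\big).
\]
We have $z_1^kX_1^k\Theta=\Theta-t_k$, where $t_k$ is the sum of the first $k$ terms of the Taylor series of $\Theta$ in $z_1$. Since $p_0\not\equiv 0$, the $t_k$ belong to $\F[z_1]$, and so $R$ has entries in $\F$. If $\det R\equiv0$, then $\sum_{k=1}^mc_kX_1^k\Theta=0$ for some $c_k\in\F$, not all zero. Multiplying by $z_1^m$ gives
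\[
\Theta\sum_{k=1}^mc_kz_1^{m-k}=\sum_{k=1}^mc_kz_1^{m-k}t_k.
\]
Both sums have degree less than $m$ in $z_1$, and the first is nonzero. After clearing denominators in $z_2$, this expresses $\Theta$ as a quotient of polynomials of degree less than $m$ in $z_1$. Reducing to lowest terms cannot raise degrees, so this contradicts $\deg\Theta=(m,n)$.

Hence $R(\zeta)$ is invertible for some $\zeta\in\D$. By \eqref{eqn:Q}, each column of $R(\zeta)$ lies in the range of $Q(\zeta)$. So $Q(\zeta)$ has rank $m$, which gives both conclusions.
\end{proof}

\section{The Symbol and Numerical Range of $S^1_\Theta$}\label{sec:structure}

\begin{theorem}\label{thm:unitary}
Let $\Theta=\tilde p/p$ be rational inner of degree $(m,n)$, and fix a decomposition \eqref{eqn:sub}. Then $\cS_2\ominus z_2\cS_2$ has dimension $m$, and each of its orthonormal bases has the form $\{q_i/p\}_{i=1}^m$ for polynomials $q_i$ of degree at most $(m-1,n)$. The map $\cU\vec f=\sum_i (q_i/p)f_i$ is unitary from $(H^2_2)^m$ onto $\cS_2$, and
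\[
S^1_\Theta=\cU\,T_{M_\Theta}\,\cU^*,\qquad M_\Theta=(Q^{-1}CQ)^*,
\]
with $Q$ and $C$ as in \eqref{eqn:Q} and \eqref{eqn:C}. The entries of $M_\Theta$ are rational in $\bar z_2$ and continuous on $\overline{\D}$.
\end{theorem}

\begin{proof}
The assertions about the basis and $\cU$ were proved in Section~\ref{sec:model}. By Proposition~\ref{prop:Q}, $A:=Q^{-1}CQ$ is a well-defined rational matrix function of $z_2$. For $\vec f\in(H^2_2)^m$, equations \eqref{eqn:Q} and \eqref{eqn:C} give
\[
Q\,(\cU^*X_1\cU\vec f\,)=[X_1\cU\vec f\,]=CQ\vec f,\qquad\text{so}\qquad \cU^*X_1\cU\vec f=A\vec f.
\]
Taking $\vec f$ constant shows that the entries of $A$ lie in $H^2_2$. A rational function in $H^2_2$ has no poles in $\D$, and it has none on $\T$ because it is square integrable there. So $A$ is holomorphic near $\overline{\D}$, and $\cU^*X_1\cU=T_A$. Since $(S^1_\Theta)^*=X_1|_{\cS_2}$ by Lemma~\ref{lem:inv}, taking adjoints gives $\cU^*S^1_\Theta\,\cU=T_{A^*}$.
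\end{proof}

\begin{example}
If $m=1$, then $Q$ cancels and $M_\Theta=-\overline{p_1/p_0}$ for every decomposition \eqref{eqn:sub}; compare \cite{BQT}. If $n=0$, then $Q$ and $C$ are constant, and we recover the matrix from Section~\ref{sub:one}.
\end{example}

We keep the notation $A=M_\Theta^*$ and turn to the consequences. Let $k_\lambda(z_2)=\sqrt{1-|\lambda|^2}/(1-\bar\lambda z_2)$. Since $|k_\lambda|^2$ is the Poisson kernel, every continuous matrix function $G$ on $\T$ satisfies
\begin{equation}\label{eqn:poisson}
\lim_{r\nearrow1}\big\langle T_G\,k_{r\tau}v,\ k_{r\tau}v\big\rangle=\langle G(\tau)v,v\rangle\qquad(\tau\in\T,\ v\in\C^m).
\end{equation}
The next result is \cite[Corollary 3.4]{BG}, where it is deduced from a general theorem of Bebiano and Spitkovsky \cite{BS}. For continuous symbols, the standard direct argument is brief.

\begin{corollary}\label{cor:nr}
We have $\Clos\cW(S^1_\Theta)=\Conv\big(\bigcup_{\tau\in\T}\cW(M_\Theta(\tau))\big)$.
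\end{corollary}

\begin{proof}
The union is compact because $M_\Theta$ is continuous, so its convex hull is compact too. Let $\sigma$ be normalized Lebesgue measure on $\T$. For a unit vector $\vec f$, the number $\langle T_{M_\Theta}\vec f,\vec f\,\rangle=\int_\T\langle M_\Theta\vec f,\vec f\,\rangle\,d\sigma$ is an average of points of the union with respect to the probability measure $\|\vec f(\tau)\|^2d\sigma(\tau)$. It therefore lies in the hull. Conversely, $\Clos\cW(S^1_\Theta)$ contains the union by \eqref{eqn:poisson}, and it is convex by the Toeplitz--Hausdorff theorem.
\end{proof}

Let $e$ denote the row $(e_1,\dots,e_m)$. The following two identities hold at every point of $\T$, including those that come from singularities of $\Theta$.

\begin{lemma}\label{lem:A}
For every $\tau\in\T$, we have $p(0,\tau)\neq0$ and
\[
\det\big(I-z_1A(\tau)\big)=\frac{p(z_1,\tau)}{p(0,\tau)},\qquad I-A(\tau)^*A(\tau)=e(0,\tau)^*e(0,\tau).
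\]
In particular, $A(\tau)$ is a contraction and $I-A(\tau)^*A(\tau)$ has rank at most one.
\end{lemma}

\begin{proof}
Since $A$ is similar to the companion matrix $C$, we have $p_0\det(I-z_1A)=p$. By continuity, this holds for all $z_2\in\overline{\D}$. If $p_0(\tau)=0$, then $z_2-\tau$ divides $p$. As $|\tau|=1$, it also divides $\tilde p$, a contradiction. This proves the first identity and shows that $e(0,\cdot)$ is continuous on $\overline{\D}$.

Next, apply $\|f\|^2=\|X_1f\|^2+\|f(0,\cdot)\|^2$ to $f=\cU\vec f$. This gives $\langle T_G\vec f,\vec f\,\rangle=0$ for all $\vec f$, where $G=I-A^*A-e(0,\cdot)^*e(0,\cdot)$. By \eqref{eqn:poisson}, $G=0$ on $\T$.
\end{proof}

The relation with one-variable model spaces now follows from Theorem~\ref{thm:unitary}, reversing the order in \cite[Theorems 2.2 and 3.5]{BG}. Let $E_\Theta$ be the set of $\tau\in\T$ for which $p(\cdot,\tau)$ has a zero on $\T$, and write $\Theta_\tau=\Theta(\cdot,\tau)$. The set $E_\Theta$ is finite, since the zeros of $p$ on $\T^2$ are common zeros of the coprime polynomials $p$ and $\tilde p$.

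\begin{corollary}\label{cor:slice}
For $\tau\in\T\setminus E_\Theta$, the functions $e_i(\cdot,\tau)$ form an orthonormal basis of $\cK_{\Theta_\tau}$, in which $S_{\Theta_\tau}$ has matrix $M_\Theta(\tau)$. Consequently,
\[
\Clos\cW(S^1_\Theta)=\Clos\Conv\Big(\bigcup_{\tau\in\T\setminus E_\Theta}\cW(S_{\Theta_\tau})\Big).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:A}, the contraction $A(\tau)$ has no eigenvalue on $\T$. So $A(\tau)^k\to0$, and $p(\cdot,\tau)$ has no zeros in $\overline{\D}$. The identity $X_1e=eA$ says that $e(z)(I-z_1A(z_2))=e(0,z_2)$. Thus, for $v\in\C^m$,
\[
e(z_1,\tau)v=\sum_{k\ge0}z_1^k\,e(0,\tau)A(\tau)^kv.
\]
By Lemma~\ref{lem:A}, the squared $H^2(\D)$ norm of this function is
\[
\sum_{k\ge0}\big(\|A(\tau)^kv\|^2-\|A(\tau)^{k+1}v\|^2\big)=\|v\|^2.
\]
The $e_i(\cdot,\tau)$ are therefore orthonormal, and by \eqref{eqn:onevar} they form a basis of $\cK_{\Theta_\tau}$. The series shows that the backward shift has matrix $A(\tau)$ in this basis. The last assertion follows from Corollary~\ref{cor:nr} and the continuity of $M_\Theta$.
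\end{proof}

Lemma~\ref{lem:A} also gives both directions of \cite[Theorem 3.7]{BG} at once.

\begin{theorem}\label{thm:radius}
We have $w(S^1_\Theta)=1$ exactly when $\Theta$ has a singularity on $\T^2$, that is, when $p$ has a zero on $\T^2$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:nr}, $w(S^1_\Theta)=\max_{\tau\in\T}w(A(\tau))$. By the equality case of the Cauchy--Schwarz inequality, a contractive matrix has numerical radius $1$ if and only if it has an eigenvalue on $\T$. By Lemma~\ref{lem:A}, a point $\mu\in\T$ is an eigenvalue of $A(\tau)$ if and only if $p(\bar\mu,\tau)=0$.
\end{proof}

\section{Supporting Lines and the Boundary}\label{sec:boundary}

We close with the boundary formula of \cite[Theorem 6.3]{BG}.

\begin{theorem}\label{thm:boundary}
Let $a,c>0$, and suppose that $\ell(z)=a-z_1+cz_2$ vanishes somewhere on $\T^2$ but nowhere in $\D^2$. Let $\Theta=(\tilde\ell/\ell)^2$, of degree $(2,2)$, and set $\alpha=\frac{a}{a+c}$ and $\beta=\frac{c}{a+c}$. Then the boundary of $\cW(S^1_\Theta)$ is the curve
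\[
t\mapsto\alpha+\beta e^{it}+\alpha\beta(1-\cos t)\,e^{i(t-\arcsin(\alpha\sin t))},\qquad 0\le t<2\pi.
\]
\end{theorem}

\begin{proof}
The zero on $\T^2$ gives $a\le1+c$. If $a<1+c$, then $\ell$ vanishes at $\frac{a}{1+c}(1,-1)\in\D^2$. So $a=1+c$.

By Lemma~\ref{lem:A} with $p=\ell^2$, the matrix $A(\tau)$ has the double eigenvalue $\lambda=1/(a+c\tau)$. It is therefore unitarily equivalent to $\left[\begin{smallmatrix}\lambda&x\\0&\lambda\end{smallmatrix}\right]$ for some $x$. The same lemma gives
\[
0=\det\big(I-A(\tau)^*A(\tau)\big)=(1-|\lambda|^2)^2-|x|^2.
\]
Hence $\cW(M_\Theta(\tau))$ is the closed disk with center $\bar\lambda$ and radius $|x|/2=(1-|\lambda|^2)/2$. As $\tau$ runs over $\T$, the center runs over the circle with diameter $[\frac1{a+c},1]=[\alpha-\beta,\alpha+\beta]$. By Corollary~\ref{cor:nr}, $\Clos\cW(S^1_\Theta)$ is thus the convex hull of the closed disks $D_t$ with centers $\alpha+\beta e^{it}$ and radii
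\[
r(t)=\tfrac12\big(1-|\alpha+\beta e^{it}|^2\big)=\alpha\beta(1-\cos t).
\]

Fix $s\in\mathbb{R}$. On $D_t$, the function $\zeta\mapsto\operatorname{Re}(e^{-is}\zeta)$ attains its maximum only at $\alpha+\beta e^{it}+r(t)e^{is}$, and the maximum equals
\[
\alpha\cos s+\alpha\beta+\beta\operatorname{Re}\big(e^{-it}(e^{is}-\alpha)\big).
\]
This is largest for exactly one $t$ modulo $2\pi$, the one for which
\begin{equation}\label{eqn:ray}
e^{is}=\alpha+\rho e^{it}\quad\text{with }\rho>0.
\end{equation}
So the supporting line with outer normal $e^{is}$ meets the convex hull only at the corresponding point $\alpha+\beta e^{it}+r(t)e^{is}$. Every boundary point lies on a supporting line, so these points make up the boundary.

Since $0<\alpha<1$, each ray from $\alpha$ meets $\T$ exactly once, and \eqref{eqn:ray} is a bijection between $s$ and $t$ modulo $2\pi$. Multiplying \eqref{eqn:ray} by $e^{-it}$ and by $e^{-is}$ gives, respectively,
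\[
\sin(t-s)=\alpha\sin t\qquad\text{and}\qquad\rho\cos(t-s)=1-\alpha\cos s>0.
\]
Therefore $s\equiv t-\arcsin(\alpha\sin t)$ modulo $2\pi$. Finally, the convex set $\cW(S^1_\Theta)$ has the same boundary as its closure.
\end{proof}

\end{document}
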